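\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^2}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}

\title[Metastability on the hexagonal lattice in all volumes]{Metastability for the Ising model on the hexagonal lattice in large and infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
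We study the Metropolis dynamics of the Ising model on the hexagonal lattice, with coupling $J$ and field $0<h<J$, as the inverse temperature $\beta$ diverges. The side $L$ of the torus may depend on $\beta$ and may be infinite. We find an exponentially large length $L_c$ such that, for $L\ll L_c$, the transition time is asymptotically exponential and its mean obeys an Eyring--Kramers formula. We compute the prefactor for every value of $J/h$; at odd integers it involves Bessel functions. For $L\gg L_c$ the formula fails, and we determine the relaxation time up to a constant factor. In infinite volume it is of order $\beta^{-1/3}e^{\beta(\Gamma/3+J-h)}$, where $\Gamma$ is the energy of the critical droplet.
\end{abstract}

\maketitle

\section{Introduction}

A ferromagnet prepared against a weak magnetic field does not reverse at once. It stays close to its initial phase until a fluctuation produces a droplet of the opposite phase that is large enough to grow. In a small system the transition time is the waiting time for this droplet. In a large system the droplet also needs time to cross the sample, and meanwhile other droplets appear and merge with it.

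For the stochastic Ising model in a fixed volume at vanishing temperature, the pathwise approach gives the exponential order and the law of the transition time \cite{NS,MNOS,OV}, and the potential theoretic approach gives the prefactor \cite{BM,BdH}. The hexagonal lattice was treated by Apollonio, Jacquier, Nardi and Troiani \cite{AJNT}. They found the energy barrier $\Gamma$, the critical droplets and the prefactor on a torus that does not depend on $\beta$, for non-integer $J/h>2$. The conservative dynamics on this lattice is studied in \cite{BJ}. Prefactors at integer ratios have been investigated by symbolic computation on the square lattice \cite{SN}.

Less is known when the volume grows, and the results with a field concern $\mathbb Z^d$. Bovier, den Hollander and Spitoni \cite{BdHS} computed the mean time at which the first supercritical droplet appears in a large box of $\mathbb Z^2$, starting from a last-exit biased distribution. An Eyring--Kramers formula for the complete transition in large volumes is mentioned as open in \cite{KS}. In infinite volume the relaxation time is known up to a factor $e^{o(\beta)}$, by work of Dehghanpour and Schonmann \cite{DS} for $d=2$ and of Cerf and Manzo \cite{CM} for all $d$. (See \cite{SS} for the different limit $h\to0$.) Bollob\'as, Griffiths, Morris, Rolla and Smith \cite{BGMRS} reduced the error to a constant factor for a simplified, irreversible growth model on $\mathbb Z^2$, in which droplets grow as in \cite{KeS}.

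In this paper we treat the hexagonal lattice for all $0<h<J$ and all volumes. We extend the sharp estimate of \cite{AJNT} to integer values of $J/h$ and to tori of side $L\ll L_c=e^{\beta(\Gamma/3-(J-h)/2)}$, and we show that this range of $L$ is optimal. For larger tori, and for the infinite lattice, we determine the relaxation time up to a constant factor. To our knowledge this precision is new for the infinite-volume Ising dynamics at vanishing temperature on any lattice.

The factor $\beta^{-1/3}$ in our result comes from an avalanche of merging droplets. This mechanism, and the way we analyse it by the bootstrap percolation arguments of Aizenman and Lebowitz \cite{AL}, are taken from \cite{BGMRS}. The main work is to carry them over to a dynamics in which droplets also shrink and subcritical droplets appear everywhere. In place of the space-time clusters of \cite{DS,CM} we use a stationary auxiliary process, which deletes each droplet when it becomes critical, and a Lyapunov function for flat interfaces.

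Section~\ref{sec:model} contains the model and the results. Section~\ref{sec:geom} describes the geometry of clusters, and Section~\ref{sec:rec} proves a recurrence property. In Section~\ref{sec:pref} we identify the prefactor, and in Section~\ref{sec:growth} the speed of growth of large droplets. The theorems are proved in Section~\ref{sec:proofs}.

\section{Model description and main results}\label{sec:model}

\subsection{Ising model on the hexagonal lattice}
Let $\T$ be the triangular lattice. The \emph{sites} of the hexagonal lattice are the triangles of $\T$, and two sites are neighbours if they share an edge. The six sites around a vertex of $\T$ form a \emph{face}. Let $\Lambda$ be the torus obtained by taking the quotient by $L\T$, so that $|\Lambda|=2L^2$. For $L=\infty$, $\Lambda$ is the whole lattice.

We identify a configuration with its set $\sigma$ of plus sites, and call the connected components of $\sigma$ \emph{clusters}. The perimeter $p(\sigma)$ is the number of edges between a plus and a minus site. Up to an additive constant, the Hamiltonian of \cite{AJNT} is
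\[
H(\sigma)=Jp(\sigma)-h|\sigma| .
\]
The process $(X_t)_{t\ge0}$ starts from $\underline{-1}=\emptyset$, and each spin flips at rate $e^{-\beta[\Delta H]_+}$. One unit of time corresponds to $|\Lambda|$ steps of the discrete chain in \cite{AJNT}. We put
\[
\lambda=J/h>1,\qquad \eps=e^{-\beta(J-h)} .
\]

We use the following graphical construction. Each site carries independent rate one Poisson processes of \emph{up-rings} and \emph{down-rings}, with uniform labels in $[0,1]$.
\begin{itemize}
\item An up-ring makes the site plus if it has at least two plus neighbours. With one plus neighbour the label must be at most $\eps$ (a \emph{slow} ring), and with none at most $e^{-\beta(3J-h)}$ (a \emph{free} ring).
\item A down-ring makes the site minus if it has at most one plus neighbour. With two plus neighbours the label must be at most $e^{-\beta(J+h)}$ (an \emph{erosion} ring), and with three at most $e^{-\beta(3J+h)}$.
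\end{itemize}
This coupling is monotone in the initial and boundary conditions.

\subsection{Metastability: definitions and notation}
We measure the progress of the transition by
\[
\tau_\theta=\inf\{t:|X_t|\ge\theta|\Lambda|\},\qquad \varrho_L(t)=\P(x\in X_t).
\]
The density $\varrho_L(t)$ does not depend on $x$ and is non-decreasing in $t$. For fixed $L$ and $\theta$ close to $1$, $\tau_\theta$ is the hitting time of $\underline{+1}=\Lambda$.

A \emph{path} is a sequence of configurations related by single flips. The \emph{stability level} $V_\sigma$ is the least $V$ such that some path from $\sigma$ to a configuration of lower energy stays at or below $H(\sigma)+V$. Limits are taken as $\beta\to\infty$. A quantity is SES if it is $o(e^{-a\beta})$ for every $a$. Positive constants $c,C$ do not depend on $\beta$ or $L$, and may change from line to line.

We use three standard facts. The energy is submodular:
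\begin{equation}\label{eq:sub}
H(\sigma\cup\zeta)+H(\sigma\cap\zeta)\le H(\sigma)+H(\zeta).
\end{equation}
By reversibility, the dynamics in a finite domain $B$ satisfies, for $\zeta\neq\sigma$,
\begin{equation}\label{eq:rev}
\P_\sigma(X_t=\zeta)\le e^{-\beta(H(\zeta)-H(\sigma))},\qquad
\P_\sigma(\tau_\zeta\le t)\le |B|\,t\,e^{-\beta(H(\zeta)-H(\sigma))},
\end{equation}
where $\tau_\zeta$ is the hitting time of $\zeta$. Finally, a \emph{causal path} is a sequence $y_0,\dots,y_n$ of successive neighbours such that $y_1,\dots,y_n$ ring at increasing times. Influence travels only along causal paths. The probability that one with $n\ge20t$ steps starts at a given site in a time interval of length $t$ is at most
\begin{equation}\label{eq:cone}
(6t)^n/n!\le(5/6)^n .
\end{equation}

Let $m\ge1$ be the integer with $2m-1<\lambda\le2m+1$. We call $\lambda$ \emph{resonant} if $\lambda=2m+1$; otherwise $m=r^*+1$ in the notation of \cite{AJNT}. The energy barrier is
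\begin{equation}\label{eq:Gamma}
\Gamma=\begin{cases}(6m+1)J-(6m^2-2m+1)h&\text{if }\lambda\le2m,\\ (6m+3)J-(6m^2+2m+1)h&\text{if }\lambda\ge2m.\end{cases}
\end{equation}
Put $(k_-,k_+)=(5m,10m)$ if $m\ge2$, and $(k_-,k_+)=(2,7)$ if $m=1$. The prefactor $k$ is defined by
\begin{equation}\label{eq:k}
\frac1k=\begin{cases}
1/k_-&\text{if }2m-1<\lambda<2m,\\
1/k_-+1/k_+&\text{if }\lambda=2m,\\
1/k_+&\text{if }2m<\lambda<2m+1,\\
1/k_++1/(2m)+1/(5g)&\text{if }\lambda=2m+1,
\end{cases}
\end{equation}
where, with $\cJ_\nu$ the Bessel function of the first kind,
\begin{equation}\label{eq:g}
g=m+1+\frac{m(m+1)}{2m+1}+2m\Big(1-\frac{\cJ_{6m+2}(4m)}{\cJ_{6m+1}(4m)}\Big).
\end{equation}
The relevant scales of length and time are
\[
L_c=\eps^{1/2}e^{\beta\Gamma/3},\qquad T_c=\eps^{-1}e^{\beta\Gamma/3},\qquad T_L=\frac{e^{\beta\Gamma}}{k|\Lambda|}.
\]
Note that $L_c=\eps^{3/2}T_c$ and $L_c^2T_c=e^{\beta\Gamma}$. Since $\Gamma\ge7J-5h>6(J-h)$, the ratios $T_c/\eps^{-3}$, $L_c/\eps^{-3/2}$ and $e^{\beta\Gamma/2}/T_c$ are exponentially large.

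\subsection{Main results}
We assume the following throughout.

\begin{condition}
The parameters $0<h<J$ are fixed, and $L_0\le L=L(\beta)\le\infty$, where $L_0$ is a large constant depending only on $J$ and $h$.
\end{condition}

\begin{theorem}[Sharp estimates of the transition time]\label{thm:EK}
Suppose that $L/L_c\to0$. If $\lambda$ is resonant, suppose also that $L\to\infty$. Then, for $\theta\in[\frac12,1)$ and $t>0$,
\[
\mathbb E[\tau_\theta]=\frac{e^{\beta\Gamma}}{k|\Lambda|}\,(1+o(1)),\qquad \P(\tau_\theta>tT_L)\to e^{-t}.
\]
If $L\to\infty$, then moreover $\varrho_L(tT_L)\to1-e^{-t}$.
\end{theorem}

\begin{theorem}[Relaxation in large and infinite volume]\label{thm:inf}
Suppose that $L/L_c\to\infty$, and put
\[
u=\min\{\log(L/L_c),\beta\},\qquad \Theta_L=u^{-1/3}\,T_c .
\]
There are constants $0<c<C$, depending only on $J$ and $h$, such that
\[
\varrho_L(c\,\Theta_L)\to0,\qquad \varrho_L(C\,\Theta_L)\to1 .
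\]
In particular this holds for $L=\infty$, with $\Theta_\infty=\beta^{-1/3}e^{\beta(\Gamma/3+J-h)}$.
\end{theorem}

In the setting of Theorem~\ref{thm:inf} we have $T_L=o(\Theta_L)$, so $\varrho_L(tT_L)\to0$. Thus $L_c$ is the exact scale at which the Eyring--Kramers law breaks down. The next statement covers all volumes at once.

\begin{corollary}[Order of the relaxation time]\label{cor:all}
Let $t_L=\inf\{t:\varrho_L(t)\ge\frac12\}$. For large $\beta$, up to constant factors and uniformly in $L$,
\[
t_L\asymp\begin{cases}e^{\beta\Gamma}/L^2&\text{if }L\le L_c,\\ T_c\,\big(1+\min\{\log(L/L_c),\beta\}\big)^{-1/3}&\text{if }L\ge L_c.\end{cases}
\]
\end{corollary}

\begin{remark}
For fixed $L\ge L_0$ and non-integer $\lambda>3$, Theorem~\ref{thm:EK} is the estimate of \cite{AJNT}. For $2<\lambda<3$ the formula there gives $k=10$ instead of $7$. In that range the hexagon carrying the critical droplet is degenerate, and the formula counts some saddles twice. For $1<\lambda<2$ the value of $\Gamma$ appears in the non-rigorous study \cite{GS}, with an amplitude different from our $1/k=1/2$.
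\end{remark}

\begin{remark}
We do not prove that $t_\infty/\Theta_\infty$ converges. We expect that identifying a limit requires a sharp threshold in the spirit of \cite{Hol}. The corresponding constant is not determined in \cite{BGMRS} either.
\end{remark}

\section{Geometry of the model}\label{sec:geom}

In this section all sets are finite sets of sites in the plane. The statements apply on the torus to sets that are small compared with $L$.

\subsection{Hexagons and the reference path}
Realize the plane as $\{x\in\mathbb R^3:x_1+x_2+x_3=0\}$, with the integer points as the vertices of $\T$, and measure distances in the sup norm. A \emph{row} is the set of sites between two lines $x_i=n$ and $x_i=n+1$.

A \emph{hexagon} is a non-empty set of sites filling a region $\{l_i\le x_i\le l_i+w_i,\ i=1,2,3\}$ with integer bounds. We take the \emph{widths} $w_i$ as small as possible. The hexagon is \emph{proper} if all six sides have positive length. The regular hexagon of radius $n$ centred at the vertex $z$ is $E_n(z)$, and $E_n$ denotes any translate of it.

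A hexagon $E$ has perimeter $p=w_1+w_2+w_3$. The lengths of opposite sides differ by a common amount $s\ge0$. The hexagon is the intersection of two triangles of sides $(p\pm s)/2$, and removing three corners from one of them gives, as in \cite{FS},
\begin{equation}\label{eq:area}
6|E|=p^2-3s^2-2\sum_{i<j}(w_i-w_j)^2 .
\end{equation}
Solving the inequalities $l_i+n\le z_i\le l_i+w_i-n$ for a centre $z$ shows that
\begin{equation}\label{eq:contain}
E\text{ contains some }E_n\iff \min_i w_i\ge2n\ \text{ and }\ p-s\ge6n .
\end{equation}
In particular this holds if all sides have length at least $n$.

Every set satisfies $|\sigma|\equiv p(\sigma)\pmod 2$. By \eqref{eq:area}, the largest area of a hexagon of perimeter $p$ is
\[
a(p)=(p^2-e_p)/6,\qquad e_p=0,7,4,3,4,7\quad\text{for }p\equiv0,1,\dots,5 \pmod 6 .
\]
It is attained only by the \emph{quasi-regular} hexagon $Q_p$ of \cite{AJNT}, which is unique up to lattice symmetries. Other hexagons of perimeter $p$ have area at most $a(p)-2$.

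Attaching a \emph{bar} of $2\ell-1$ sites to a side of length $\ell$ shortens that side by one and lengthens the two adjacent sides by one. A bar on a longest side turns $Q_p$ into $Q_{p+1}$. Table~\ref{tab} lists the data we need, with $b(p)=a(p+1)-a(p)$.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c}
p&\text{sides}&\text{orientations}&\text{longest sides}&b(p)\\\hline
6n&(n,n,n,n,n,n)&1&6&2n-1\\
6n+1&(n-1,n+1,n,n,n,n+1)&6&2&2n+1\\
6n+2&(n,n,n+1,n,n,n+1)&3&2&2n+1\\
6n+3&(n,n+1,n,n+1,n,n+1)&2&3&2n+1\\
6n+4&(n+1,n+1,n,n+1,n+1,n)&3&4&2n+1\\
6n+5&(n+2,n,n+1,n+1,n+1,n)&6&1&2n+3
\end{array}
\]
\caption{The quasi-regular hexagons.}\label{tab}
\end{table}

The \emph{hull} $[C]$ of a set $C$ is the smallest hexagon containing it. The perimeter of a set is the total number of its maximal runs in all rows, so $p([C])\le p(C)$ if $C$ is connected. Summing over clusters gives $|\sigma|\le a(p(\sigma))$ for every non-empty $\sigma$.

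Put $G(p)=H(Q_p)+2(J-h)$, so that $G(p+1)-G(p)=J-hb(p)$. By Table~\ref{tab}, $\max_pG(p)=\Gamma$. The set $\cP$ of maximizers, in the four cases of \eqref{eq:k}, is
\[
\{6m-1\},\qquad\{6m-1,6m+1\},\qquad\{6m+1\},\qquad\{6m+1,\dots,6m+5\}.
\]
We write $p_-=\min\cP$, $p_+=\max\cP$ and $H_0=\Gamma-2(J-h)$.

A \emph{reference path} is a nested sequence $(\gamma_n)$ with $|\gamma_n|=n$ that runs through $Q_3,Q_4,\dots$ and fills each bar from one end. It can be steered. Number the sides of $E_n(z)$ cyclically and attach bars to the sides $4,5,3,6,4,5$ in turn. The result is $E_{n+1}(z')$, where $z'$ is the neighbour of $z$ in the direction of the corner between sides $4$ and $5$.

\begin{lemma}\label{lem:ref}
\begin{enumerate}[label=(\roman*)]
\item $\gamma_n$ has minimal energy among sets of $n$ sites. Between $Q_p$ and $Q_{p+1}$ the energy of the path is at most $G(p)$.
\item If $\sigma\supset\gamma_i=E_m$, then $H(\sigma\cup\gamma_n)\le H(\sigma)+3(J-h)$ for all $n\ge i$. If $\sigma\supset\gamma_i=E_{m+1}$, the same holds with $2(J-h)$.
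\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is in \cite{AJNT}. Indeed, a set with $a(p)+i$ sites, $1\le i\le b(p)$, has perimeter at least $p+1$, and by parity at least $p+2$ if $i$ is even. The reference path attains these values.

For (ii), \eqref{eq:sub} and (i) give $H(\sigma\cup\gamma_n)-H(\sigma)\le H(\gamma_n)-H(\gamma_{n'})$, where $n'=|\sigma\cap\gamma_n|\in[i,n]$. While a bar is being filled, the energy stays at or above its final value and rises by at most $2(J-h)$. The first bar after $E_m$ raises the energy by $J-(2m-1)h\le J-h$. All later bars have at least $2m+1\ge\lambda$ sites and do not raise it.
\end{proof}

A \emph{gap} of $\sigma$ is a string of one or two consecutive minus sites on a face, with a plus site of that face at both ends. Filling a gap lowers the energy, and raises it on the way by at most $J-h$.

\begin{lemma}\label{lem:gap}
A connected set without gaps is a hexagon. Any connected set can be completed to its hull by filling gaps one after another.
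\end{lemma}

\begin{proof}
Without gaps, the sites of the set around any vertex fill an angle that is at most $\pi$ or equal to $2\pi$. A closed, connected and locally convex set is convex. For the second claim, note that the gaps of a set lie in its hull.
\end{proof}

\subsection{Cores and gates}
The \emph{core} of a set is its largest subset in which every site has at least two neighbours. Let $C$ be connected. If $C$ is not a tree, its core is connected, and the hull of the core is a proper hexagon, which we denote by $E(C)$. If $C$ is a tree we write $E(C)=*$. The symbol $*$ is treated as a copy of the single site $Q_3$, lying in $C$ and in every hexagon.

\begin{definition}
A \emph{gate} is a pair $(E,F)$ of one of the following types, together with its \emph{saddles}.
\begin{enumerate}[label=(\alph*)]
\item $E=*$ and $F$ is a face. The saddles are $F$ minus one site.
\item $E=Q_6\subset F=Q_8$. The saddles are $F$ minus one site of $F\setminus E$.
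\item $E$ is proper and $F$ is $E$ with a bar on a side of length $\ell\ge2$. A \emph{triple} is a path of three sites in the bar with both ends adjacent to $E$. The saddles are $E$ together with two sites of a triple.
\end{enumerate}
\end{definition}

The saddles have energy $G(5)$, $G(7)$ and $H(E)+2(J-h)$ respectively. Those of type (c) are the critical shapes of \cite{AJNT}. By inspection, exactly $d+1$ flips in or next to a saddle lower its energy, where $d$ is its number of leaves. They are the removal of a leaf, and the addition of the one site that closes a cycle. We give the gate the \emph{conductance} $\kappa(E,F)=\sum d/(d+1)$, summed over its saddles. For the three types it equals
\begin{equation}\label{eq:kappa}
6\cdot\tfrac23=4,\qquad \tfrac12+\tfrac23+\tfrac23+\tfrac12=\tfrac73,\qquad (\ell-1)\big(\tfrac12+\tfrac23+\tfrac12\big)=\tfrac53(\ell-1).
\end{equation}

\begin{lemma}\label{lem:core}
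Let $C$ be connected, $E=E(C)$ and $j=|C\setminus E|$. Then
\begin{equation}\label{eq:core}
p(C)\ge p(E)+j,\qquad |C|\le|E|+j .
\end{equation}
Let $x$ be adjacent to $C$, and suppose that $F=E(C\cup x)\ne E$. Then $p(E)<p(F)\le p(E)+j-1$, and in particular $j\ge2$. If also $E\subset C$, then $C$ is a saddle of the gate $(E,F)$ in each of the following cases:
\begin{center}
$E=*$ and $j=4$;\qquad $E=Q_6$, $F=Q_8$ and $j=3$;\qquad $E$ proper and $j=2$.
\end{center}
\end{lemma}

\begin{proof}
The set $C$ is obtained from its core, or from one site, by attaching at least $j$ leaves. Each leaf adds one to the perimeter, which gives \eqref{eq:core}.

If $E=*$, then $x$ closes a cycle, so $p(F)\le p(C)-1=p(E)+j-1$. For $j=4$ the cycle is a face and equals $C\cup x$.

Otherwise let $D$ be the union of $E$ and the core of $C\cup x$, and let $i=|D\setminus E|\le j+1$. The set $D$ is connected and has hull $F$. Each site of $D\setminus E$ has at least two neighbours in $D$, and one of these sites is adjacent to $E$. Hence at least $i+1$ bonds of $D$ meet $D\setminus E$, and
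\[
p(F)\le p(D)\le p(E)+3i-2(i+1)=p(E)+i-2 .
\]
In the second case this forces $i=4$, so $C\cup x=F$. In the third it forces $i=3$ and $p(F)=p(E)+1$. The three sites then lie in one bar and each has two neighbours in $D$, so they form a triple.
\end{proof}

\section{Recurrence proposition}\label{sec:rec}

Fix a large integer $R>200\,\Gamma/h$, depending only on $J$ and $h$. By Lemma~\ref{lem:ref}(i) we may assume that $E_{R+1}$ has lower energy than each of its proper subsets. A \emph{box} $B$ is either a torus of fixed side $L\ge L_0$, or a hexagon $E_N$ of fixed radius $N\ge R+2$ with minus spins outside. Let $\cA$ be the set of configurations in $B$ that contain some $E_{R+1}$.

\begin{proposition}[Recurrence property]\label{prop:rec}
In a box, $V_\sigma\le3(J-h)$ for all $\sigma\notin\cA\cup\{\emptyset\}$. For each $\eta>0$ the probability of avoiding $\cA\cup\{\emptyset\}$ for a time $\eps^{-3}e^{\eta\beta}$ is SES, uniformly in the starting point.
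\end{proposition}

\begin{proof}
If $\sigma$ contains some $E_m$, take a reference path from it to some $E_{R+1}\subset B$, steering towards the centre if $B$ is a hexagon. By Lemma~\ref{lem:ref}(ii), the path $\sigma\cup\gamma_n$ stays within $3(J-h)$ of $H(\sigma)$. By \eqref{eq:sub} and the choice of $R$, it ends at lower energy.

If $\sigma$ has a gap, fill it. If $\sigma$ has a site with at most one plus neighbour, remove that site. In the remaining case the argument of Lemma~\ref{lem:gap} shows that each cluster is a proper hexagon or a straight band around the torus.

For a band, add a row. This lowers the energy, with a barrier of at most $2(J-h)$. A hexagon that contains no $E_m$ has a side of length $\ell\le m-1$. Remove the extreme row on that side, which has $2\ell+1<\lambda$ sites. This reverses the filling of a bar and lowers the energy, so the barrier is less than $2(J-h)$.

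The last claim follows from \cite[Theorem 3.1]{MNOS}. That theorem says that a Metropolis chain on a fixed finite space hits $\{\sigma:V_\sigma>V\}$ within time $e^{\beta(V+\eta)}$, except with SES probability.
\end{proof}

\section{Identification of the prefactor}\label{sec:pref}

\subsection{A potential on hexagons}
Define the \emph{rank} $\rk E$ to be $p(E)$ if $E$ is quasi-regular, and $p(E)-1$ otherwise. It is monotone under inclusion.

Let $\cP'=\cP\setminus\{6m+5\}$. For $p\in\cP'$, the gates \emph{crossing} $p$ are those of type (a) if $p=5$, those of type (b) if $p=7$, and the gates $(Q_p,Q_{p+1})$ otherwise. Their saddles have energy $\Gamma$. Let $2k_p$ be their total conductance, with gates counted up to translation. Table~\ref{tab} and \eqref{eq:kappa} give
\[
k_{6m-1}=k_-,\quad k_{6m+1}=k_+,\quad k_{6m+2}=k_{6m+3}=5m,\quad k_{6m+4}=10m .
\]
For $E$ proper or $E=*$, put
\begin{equation}\label{eq:v}
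v(E)=1-\sum_{p\in\cP',\ p<\rk E}\frac{k}{k_p}.
\end{equation}
In the resonant case we use \eqref{eq:v} only when $p(E)\le6m+5$. A droplet of width $\lambda$ can then lengthen at no cost, and the larger hexagons need a separate description.

Suppose that $\lambda=2m+1$, so that $6H_0/h=9\lambda^2+3$. For $n\ge1$, let $S_n$ be the hexagon with two opposite sides of lengths $m+1+\lceil n/2\rceil$ and $m+1+\lfloor n/2\rfloor$, joined at each end by one side of length $m$ and one of length $m+1$. Thus $S_1=Q_{6m+5}$. Let $Y$ be the hexagon whose sides are alternately $m$ and $m+2$. We call these hexagons \emph{nodes}.

\begin{lemma}\label{lem:nodes}
Let $\lambda=2m+1$. If $p(E)\ge6m+6$ and $E$ contains no $E_{m+1}$, then $H(E)\ge H_0$, with equality exactly when $E$ is a node.
\end{lemma}

\begin{proof}
By \eqref{eq:contain}, either some width $w$ is at most $\lambda$, or $s\ge p-6m-4$. In the first case let $w',w''$ be the other widths. Then \eqref{eq:area} gives
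\[
H(E)/h=(\lambda-w)p+\tfrac32w^2+\tfrac12\big((w'-w'')^2+s^2\big).
\]
If $w<\lambda$, this is at least $\frac32\lambda^2+\frac32(\lambda-w)^2>H_0/h$, because $p\ge3\lambda$. If $w=\lambda$, then $w'-w''+s$ is odd. So $H(E)\ge H_0$, with equality exactly when $|w'-w''|+s=1$, which describes $S_n$.

In the second case put $y=p-3\lambda\ge3$. Then $s\ge y-1$, and $6H(E)/h\ge9\lambda^2-y^2+3(y-1)^2\ge9\lambda^2+3$. Equality requires $y=3$, $s=2$ and equal widths, which describes $Y$.
\end{proof}

Attach a bar to a side of length $\ell\geq2$ of a node. There are three possibilities.
\begin{itemize}
\item If $\ell\ge m+2$, the energy drops below $H_0$, so the result contains some $E_{m+1}$. We call it an \emph{exit}.
\item If $\ell=m+1$, the result is a node. Two sides lead from $S_n$ to $S_{n+1}$, and one leads from $S_1$ to $Y$.
\item If $\ell=m$, the result is a \emph{dead end}. It has a single side of length $m-1$, so it determines the node it came from. It contains no $E_{m+1}$, since a copy of $E_{m+1}$ would have to use the new bar.
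\end{itemize}
Each $S_n$ has six orientations and $Y$ has two. By \eqref{eq:kappa}, the total conductances, counted up to translation and divided by $10$, are
\[
\begin{array}{c|c|c|c|c}
S_n\to S_{n+1}&S_n\to\text{exit}\ (n\ge2)&S_1\to\text{exit}&S_1\to Y&Y\to\text{exit}\\\hline
2m&2m+n&m+1&m&m+1
\end{array}
\]
Formula \eqref{eq:v} gives $v(S_1)=k/(5g)$. We set
\[
v(S_n)=v(S_1)\,\frac{\cJ_{6m+n}(4m)}{\cJ_{6m+1}(4m)},\qquad v(Y)=\frac{m}{2m+1}\,v(S_1).
\]
A dead end receives the value of its node, and all other hexagons with $p(E)\ge6m+6$ receive $0$.

The numbers $v(S_n)$ are positive and tend to $0$ faster than exponentially. The recurrence $\cJ_{\nu-1}(x)+\cJ_{\nu+1}(x)=(2\nu/x)\cJ_\nu(x)$ reads
\[
2m\big(v(S_{n-1})-v(S_n)\big)=2m\big(v(S_n)-v(S_{n+1})\big)+(2m+n)v(S_n),\qquad n\ge2 .
\]
This is Kirchhoff's law at $S_n$, and it shows that $v(S_n)$ decreases. Kirchhoff's law also holds at $Y$. By \eqref{eq:g}, the current leaving $S_1$ is $10g\,v(S_1)=2k$.

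We call a gate \emph{active} if it crosses some $p\in\cP'$, or if it leaves a node through a side longer than $m$. For every $\lambda$, the currents $\kappa(E,F)(v(E)-v(F))$ on the active gates form a flow of strength $2k$ from potential $1$ to potential $0$. Hence, summing over active gates up to translation,
\begin{equation}\label{eq:energy}
\sum\kappa(E,F)\big(v(E)-v(F)\big)^2=2k .
\end{equation}

\begin{lemma}\label{lem:cross}
Let $C$ be connected, $x$ adjacent to $C$, $E=E(C)$ and $F=E(C\cup x)$. If $v(E)\neq v(F)$, then $H(C)\ge\Gamma$, with equality only if $C$ is a saddle of an active gate.
\end{lemma}

\begin{proof}
Suppose first that $\rk E\le p<\rk F$ for some $p\in\cP'$. Put $q=p(E)$ and $j=|C\setminus E|$.

If $q=p+1$, then $E$ is not quasi-regular, so $H(E)\ge H_0+J-h(b(p)-2)>H_0$. Here we used $b(p)=2m+1$. Since $j\ge2$, \eqref{eq:core} gives $H(C)>\Gamma$.

If $q\le p$, Lemma~\ref{lem:core} gives $q+j\ge p+2$. As $J>h$ and $b(\cdot)\ge1$,
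\[
H(C)\ge J(q+j)-h(|E|+j)\ge J(p+2)-h\big(a(q)+p+2-q\big)\ge\Gamma .
\]
Equality requires $Q_q=E\subset C$, $q+j=p+2$, $F=Q_{p+1}$ and $a(q)+p-q=a(p)$. Now $b(q)=1$ only for $q\in\{3,4,6\}$. So either $q=p$, or $(q,p)$ is $(3,5)$ or $(6,7)$. These are the three cases of Lemma~\ref{lem:core}, and the gate crosses $p$.

If there is no such $p$, then $\lambda$ is resonant and $\rk E\ge6m+5$. The hexagon $E$ contains no $E_{m+1}$, since otherwise $v(E)=v(F)=0$. By Lemma~\ref{lem:nodes} and \eqref{eq:core}, $H(C)\ge H(E)+2(J-h)\ge\Gamma$. Equality forces $E$ to be a node and $C$ to be a saddle of type (c). The gate is active because $F$ is not a dead end.
\end{proof}

\subsection{The test function}
Fix $\eta>0$. In the resonant case we reset $v$ to $0$ on $S_n$ and its dead ends for all large $n$, in such a way that the sum in \eqref{eq:energy} stays below $2k(1+\eta/2)$. Lemma~\ref{lem:cross} remains valid. In all cases $v$ is now positive on finitely many shapes only.

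For a connected set $C$ put $\phi(C)=v(E(C))$, with one exception. If $C$ is a saddle with $d$ leaves of an active gate $(E,F)$, put
\[
\phi(C)=\frac{d\,v(E)+v(F)}{d+1}.
\]
By \eqref{eq:core}, there is $n_0$ such that $\phi(C)>0$ and $|C|\ge n_0/3$ imply $H(C)>\Gamma$. Finally reset $\phi(C)$ to $0$ when $|C|>n_0$, and define
\[
f(\sigma)=\prod_{C\text{ cluster of }\sigma}\phi(C).
\]

Call $E$ \emph{small} if $\rk E\le p_+$ in the non-resonant case, and if $E$ contains no $E_{m+1}$ in the resonant case. Hexagons inside small hexagons are small, and $\phi(C)>0$ implies that $E(C)$ is small. Let $\psi(q)=Jq-hq^2/6$ for $q\le3\lambda$, and $\psi(q)=\frac32\lambda^2h$ for $q\ge3\lambda$. This function is concave and non-decreasing.

\begin{lemma}\label{lem:psi}
If $C$ is connected and $E(C)$ is small, then $H(C)\ge\psi(p(C))\ge3J-\frac32h$.
\end{lemma}

\begin{proof}
For $p(C)\le3\lambda$ this follows from $|C|\le p(C)^2/6$. Let $p(C)>3\lambda$, $E=E(C)$ and $q=p(E)\ge3$. By \eqref{eq:core}, $H(C)\ge H(E)+(J-h)(p(C)-q)$. If $q<3\lambda$ this is enough, because
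\[
\psi(3\lambda)-\psi(q)=h(3\lambda-q)^2/6\le(J-h)(3\lambda-q).
\]

If $q\ge3\lambda$, we must show that $H(E)\ge\frac32\lambda^2h$. We have $6H(Q_q)/h=9\lambda^2+e_q-(q-3\lambda)^2$. The inequality $e_q\ge(q-3\lambda)^2$ holds for $q=p_+$ and for $3\lambda\le q\le p_+$. Indeed, the only cases are $q=3\lambda$, or $e_q=4$ and $|q-3\lambda|\le1$, or $e_q=7$ and $|q-3\lambda|\le2$. This settles $q\le p_+$. For $q>p_+$ we have $H(E)\ge H_0=H(Q_{p_+})$, by Lemma~\ref{lem:nodes} in the resonant case, and by the first step in the proof of Lemma~\ref{lem:cross} otherwise.
\end{proof}

\begin{lemma}\label{lem:test}
Let $C$ be connected, $x\in C$ and $C'=C\setminus x$. If $\phi(C)\ne f(C')$, then $\max\{H(C),H(C')\}\ge\Gamma$. Equality holds only if one of $C,C'$ is a saddle of an active gate and the other is one of its $d+1$ neighbours of lower energy.
\end{lemma}

\begin{proof}
If $|C|>n_0$, then $f(C')>0$, and one of the at most three clusters of $C'$ has at least $n_0/3$ sites. So $H(C')>\Gamma$, by the choice of $n_0$ and Lemma~\ref{lem:psi}. Let now $|C|\le n_0$. If $C'$ is connected, the claim follows from Lemma~\ref{lem:cross}.

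Suppose that $C'$ has two or three clusters $C_i$. Then $p(C')>p(C)$ and $H(C')>H(C)$. One of $\phi(C)$ and $f(C')$ is positive, so every $E(C_i)$ is small and $H(C_i)\ge\psi(p(C_i))>0$. If $C$ or some $C_i$ is a saddle of an active gate, it follows that $H(C')>\Gamma$.

Otherwise $v\neq1$ at $E(C)$ or at some $E(C_i)$. Then $p(C)\ge p(E(C))\ge p_-+1$, and so $\sum_ip(C_i)\ge p_-+2$. By concavity,
\[
H(C')\ge\psi(3)+\psi(p_--1)\ge J(p_-+2)-h\,\frac{9+(p_--1)^2}{6}>\Gamma .
\]
The last step uses $a(p_-)+2\ge(p_-^2+5)/6$.
\end{proof}

\subsection{The nucleation rate}
In the next two propositions the required lower bound on $L$ depends on $\eta$ only in the resonant case, and depends on $\theta$ only if $\theta<\frac14$.

\begin{proposition}[Upper bound]\label{prop:up}
Let $\eta,\theta\in(0,1)$. For all sufficiently large $\beta$ and finite $L$, and all $t\ge0$,
\[
\P(\tau_\theta>t)\ge e^{-(1+\eta)t/T_L}.
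\]
\end{proposition}

\begin{proof}
For a function $\varphi$ on configurations, put $\|\varphi\|^2=\sum_\sigma e^{-\beta H(\sigma)}\varphi(\sigma)^2$ and
\[
\mathfrak E(\varphi)=\sum_\sigma\sum_{x\notin\sigma}e^{-\beta\max\{H(\sigma),H(\sigma\cup x)\}}\big(\varphi(\sigma)-\varphi(\sigma\cup x)\big)^2 .
\]
Let $\alpha$ be the principal eigenvalue of the process killed at $\tau_\theta$. Starting from a maximum of the eigenfunction, the survival probability is at least $e^{-\alpha t}$. By monotonicity the same holds starting from $\emptyset$. It is therefore enough to bound $\mathfrak E(\varphi)/\|\varphi\|^2$ for $\varphi=f\,\mathbf 1_{\{|\sigma|<\theta|\Lambda|\}}$.

Let $C$ be the cluster of $x$ in $\sigma\cup x$, and factor out the other clusters. This gives
\[
\mathfrak E(f)\le\|f\|^2\sum_{(C,x)}e^{-\beta\max\{H(C),H(C\setminus x)\}}\big(\phi(C)-f(C\setminus x)\big)^2 .
\]
Only finitely many shapes contribute, each with $|\Lambda|/2$ translates. The $d+1$ flips at a saddle contribute $\frac d{d+1}(v(E)-v(F))^2e^{-\beta\Gamma}$. By Lemma~\ref{lem:test} and \eqref{eq:energy}, the sum is at most $(1+\eta/2+o(1))/T_L$.

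It remains to account for the indicator. Under the probability proportional to $e^{-\beta H}f^2$, any $n$ given clusters are present with probability at most $e^{-\beta Jn}$, by Lemma~\ref{lem:psi}. The event $|\sigma|\ge\theta|\Lambda|-1$ needs $n=\lceil(\theta|\Lambda|-1)/n_0\rceil$ clusters. Its probability is thus at most $(C|\Lambda|e^{-\beta J})^n/n!$, which is $o(e^{-\beta\Gamma})$ for $L$ large. So the indicator changes $\|f\|^2$ by a factor $1-o(1)$, and increases $\mathfrak E(f)$ by at most $o(\|f\|^2/T_L)$.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:low}
Let $\eta\in(0,1)$. Let $B$ be a box, which is either a large torus or a hexagon of radius $N\ge N_0(\eta)$. For large $\beta$ and all $t\ge T_c/\beta$, the dynamics in $B$ satisfies
\[
\P(\tau_\cA>t)\le\exp\big(-(1-\eta)\,k|B|e^{-\beta\Gamma}\,t\big).
\]
\end{proposition}

\begin{proof}
Let $\mathsf c$ be the effective conductance between $\emptyset$ and $\cA$ for the Dirichlet form $\mathfrak E$. We bound it from below with a unit flow, given by a random path from $\emptyset$ to $\cA$.

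The path runs through an increasing sequence of hexagons. Where active gates are available, it chooses one with probability proportional to its current. Elsewhere it follows a reference path and chooses longest sides uniformly. At a gate it picks a saddle with weight $d/(d+1)$, enters it through a uniformly chosen leaf, closes the cycle, and fills the remaining gaps. In the resonant case we condition the path to take an exit before some large $S_n$, which costs a factor arbitrarily close to $1$. After the exit it continues as in Lemma~\ref{lem:ref}(ii), starting from $E_{m+1}$. Apart from the saddles of active gates, the path stays strictly below $\Gamma$.

The path occupies a bounded region. Translate it so that its first face is uniform among $n_B$ admissible positions. Here $n_B=|B|/2$ on the torus, and $n_B=(1-O(1/N))|B|/2$ in $E_N$. By symmetry, and up to the conditioning, a given active gate is used with probability at most $\kappa(E,F)(v(E)-v(F))/(2kn_B)$. Thomson's principle and \eqref{eq:energy} give
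\[
\frac1{\mathsf c}\le(1+\eta/4)\,e^{\beta\Gamma}\,\frac{|B|}2\cdot\frac{2k}{(2kn_B)^2}\le\frac{(1+\eta/2)\,e^{\beta\Gamma}}{k|B|}.
\]

Put $t_0=T_c/\beta^2$. By Lemma~\ref{lem:test}, every configuration reachable from $\emptyset$ strictly below $\Gamma$ has $f=1$. It is therefore not in $\cA$, and it has positive energy unless it is empty. By \eqref{eq:rev}, $\P(X_s=\emptyset,\ \tau_\cA>s)\to1$ uniformly for $s\le t_0$.

From $\emptyset$, excursions that hit $\cA$ before returning start at rate $\mathsf c$. So one starts before time $t_0-t_0/\beta$ with probability $(1-o(1))\mathsf c\,t_0$. By Proposition~\ref{prop:rec}, the probability that some excursion started before $t_0$ avoids $\cA\cup\{\emptyset\}$ for a time $t_0/\beta$ is SES. Hence $\P(\tau_\cA\le t_0)\ge(1-o(1))\mathsf c\,t_0$. By monotonicity this bound holds from every starting point, and we iterate it $\lfloor t/t_0\rfloor$ times.
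\end{proof}

\section{Growth of supercritical droplets}\label{sec:growth}

In this section $L\le e^{\beta\Gamma}$, and all times are at most $e^{2\beta\Gamma}$. We show that flat interfaces move at a speed of order $\eps^{3/2}$.

\subsection{Lower bound of the speed}
In the spirit of \cite{DS}, call a vertex $z$ of $\T$ \emph{infected} from the first time at which $E_R(z)\subset X_t$. From then on, $X$ dominates the dynamics in $E_R(z)$ started from all plus, with minus spins outside.

Removing $n\le2R$ sites from $E_R(z)$ empties no row, so it raises the energy by at least $nh$. We say that a \emph{failure} occurs if, for some infected $z$, more than $R/40$ sites of $E_R(z)$ are minus. By \eqref{eq:rev}, a failure has probability at most $Ce^{4\beta\Gamma-\beta hR/40}=o(1)$. Also, uniformly in $z$ and $t$,
\begin{equation}\label{eq:stable}
\P\big(z\text{ is infected at time }t,\ E_R(z)\not\subset X_t\big)=o(1).
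\end{equation}
At the first failure we declare every vertex infected. This affects only an event of probability $o(1)$.

\begin{lemma}\label{lem:rules}
Conditionally on the past, the following hold in any time interval of length $1/\eps$.
\begin{enumerate}[label=(\alph*)]
\item A vertex with three consecutive infected neighbours becomes infected with probability at least $c$.
\item If each of $n$ vertices has two adjacent infected neighbours, one of them becomes infected with probability at least $c\min\{1,n\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
To infect $z$ we use only the rings in $E_{R+1}(z)$. With probability $1-o(1)$ none of them is an erosion ring, and then the core of the plus set never loses a site. A gap of the core is filled by at most one slow ring, followed by one up-ring before any down-ring interferes. So any bounded number of gaps can be filled in succession within time $1/(3\eps)$, with probability at least $c$.

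Let $z'$ be an infected neighbour of $z$. The faces through a site cover $13$ sites, so the core of $X\cap E_R(z')$ misses fewer than $R/3$ sites of $E_R(z')$. Hence, in each direction and on each side of $z'$, one of the $\lceil R/3\rceil$ rows of $E_R(z')$ nearest to $z'$ lies in the core. These six rows form a connected set with hull $E_R(z')$. By Lemma~\ref{lem:gap}, with probability at least $c$ the hexagons of all infected neighbours are completely plus after time $1/(3\eps)$.

In case (a), the rest of $E_R(z)$ is a single gap. In case (b) it is a bar. A triple in this bar is created by two slow rings and an up-ring in quick succession. This has probability at least $c\eps^2$ per unit time, hence at least $c\eps$ within time $1/(3\eps)$. The bar is then completed by filling gaps. Among $n$ vertices, at least $cn$ have disjoint hexagons $E_{R+1}(z)$, and their trials are independent.
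\end{proof}

\begin{lemma}\label{lem:tasks}
Divide time into periods. Consider tasks with at most four prerequisites each, and with chains of prerequisites of length at most $n$. Suppose that a task whose prerequisites are complete at the start of a period is complete at its end with conditional probability at least $c$. Then a given task is incomplete after $t\ge Cn$ periods with probability at most $e^{-t/C}$.
\end{lemma}

\begin{proof}
Go backwards in time from the incomplete task. In each period, either move to a prerequisite that was incomplete at the start of the period, or stay and record an unsuccessful trial. There are at most $n$ moves. So the probability is at most $\sum_{i\le n}\binom ti4^i(1-c)^{t-n}$.
\end{proof}

Put $W=\lceil\eps^{-1/2}\rceil$. Given $n$ consecutive vertices on a lattice line, the \emph{trapezoid} of height $j<n$ on them consists of layers of $n-1,\dots,n-j$ vertices on the next $j$ parallel lines. Each of its vertices has two neighbours in the layer below. On the torus we regard infection as a periodic set in the plane.

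\begin{lemma}\label{lem:trap}
Suppose that the base is infected and $n\le CL$. Conditionally on the past, and except with SES probability, the trapezoid is infected within time
\begin{enumerate}[label=(\roman*)]
\item $C(j+\beta^2)\eps^{-2}$ in all cases;
\item $C(j+\beta^2)\eps^{-3/2}$ if $n-j\ge W$ and $L\ge2W$;
\item $C(n+\beta^2)\eps^{-1}$ if the trapezoid contains an infected lattice segment that meets every layer.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemmas~\ref{lem:rules} and~\ref{lem:tasks}. For (i), the tasks are the vertices, the prerequisites are the two neighbours below, and a period has length of order $\eps^{-2}$.

For (ii), cut each layer into segments of between $W$ and $2W$ vertices. These are the tasks, and the prerequisites are the adjacent segments below. By rule (b), some vertex of a segment is infected within time $W/\eps$ with probability at least $c$, since $W^2\eps\ge1$. By rule (a), the infection then spreads through the segment within time $CW/\eps$ with probability at least $\frac12$.

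For (iii), the tasks are the vertices and a period has length $1/\eps$. The prerequisites are the two neighbours below and the neighbour in the same layer that is closer to the infected segment. Twice the height plus the distance to the segment along the layer decreases along every chain. So chains have length at most $3n$.
\end{proof}

Let $\mathsf B(z,n)$ be the set of vertices within distance $n$ of $z$. Adding a trapezoid of height $j\le n$ to each of its six sides in turn produces $\mathsf B(z,n+j)$. Take $j=\lceil n/2\rceil$, and use (i) while $n<2W$ and (ii) afterwards. Summing over the $O(\beta)$ stages gives the following.

\begin{corollary}\label{cor:ball}
If $\mathsf B(z,1)$ is infected and $n\le L$, then, except with SES probability, $\mathsf B(z,n)$ is infected after a further time $C(\eps^{-5/2}+n\eps^{-3/2})$.
\end{corollary}

Note that $\mathsf B(z,1)$ is infected as soon as $E_{R+1}(z)\subset X_t$.

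\subsection{Upper bound of the speed}
Put $\Delta=\beta^2\eps^{-3/2}$ and $r=\lceil100\beta^2\rceil$. Consider a strip of $2r+1<L$ consecutive rows of the torus. Let $\chi$ be the dynamics in the strip, started from all minus, with plus spins outside, and modified so that a site without plus neighbours never becomes plus.

\begin{lemma}\label{lem:wall}
The probability that $\chi$ has a plus in the middle row at some time before $\Delta$ is SES.
\end{lemma}

\begin{proof}
Number the rows $y=1,2,\dots$ from one side. Along a row, \emph{lower} sites (adjacent to the previous row) alternate with \emph{upper} sites. Two lower sites of a row are \emph{consecutive} if they have a common neighbour. The \emph{parents} of a lower site are the two consecutive lower sites of the previous row that are adjacent to the site below it.

We define a set $U$ of lower sites that always contains the parents of its elements. Initially it consists of the lower sites of the rows $y\le0$. It changes by three rules.
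\begin{itemize}
\item At a slow ring at a lower site whose parents are in $U$, add that site.
\item At a slow ring at an upper site with exactly one of its two neighbours in the row in $U$, add the other one and all its ancestors.
\item At a down-ring at a site of $U$ with no consecutive site in $U$, remove it.
\end{itemize}
Let $\hat U$ consist of $U$ and the upper sites with both neighbours in their row in $U$. A site outside $\hat U$ has at most one neighbour in $\hat U$. If it has one, a slow ring at it puts it in $\hat U$. A removed site has at most one neighbour in $\hat U$, so it also becomes minus in $\chi$. Define $U'$ in the same way from the other side. It follows that $\chi\subset\hat U\cup\hat U'$ until $U$ or $U'$ reaches its row $r-1$.

Split each row of $U$ into maximal runs of consecutive sites, and call a run \emph{long} if it has at least two sites. Give weight $2^y$ to an object in row $y\ge0$. Let $F_1$, $F_2$ and $F_3$ be the total weights of the sites in long runs, of the long runs, and of the one-site runs.

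A new one-site run needs both parents, and these lie in a long run. One-site runs disappear at rate one. All other transitions extend a run in some row $y$ by one site, at total rate at most $4\eps$ per run. Such an extension adds at most one site to each lower row, next to an existing long run. It therefore increases $F_1$ by at most $3\cdot2^y+2\sum_{y'<y}2^{y'}\le5\cdot2^y$, and it does not increase $F_3$. It increases $F_2$ only if a one-site run is extended, and then by at most $2^y$. So the generator $\mathcal L$ satisfies
\[
\mathcal LF_1\le20\eps(F_2+F_3),\qquad \mathcal LF_2\le4\eps F_3,\qquad \mathcal LF_3\le2\eps F_1-F_3 .
\]
Hence $F=F_1+\eps^{-1/2}F_2+24\eps^{1/2}F_3$ satisfies $\mathcal LF\le48\eps^{3/2}F$. Initially $F=L+\eps^{-1/2}$, and $F\ge\eps^{1/2}2^{r-1}$ when $U$ reaches row $r-1$. By the maximal inequality for supermartingales, this happens before time $\Delta$ with probability at most $e^{O(\beta)}2^{-r}e^{48\beta^2}$, which is SES.
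\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:EK}}
By passing to subsequences, we may assume that $L$ is constant or tends to infinity. In the first case let $B=\Lambda$. In the second, cover a fraction $1-o(1)$ of $\Lambda$ by disjoint copies of $B=E_N$. The dynamics in these boxes are independent and lie below $X$.

Let $\eta>0$ and $t>0$, and suppose for the moment only that $L=O(L_c)$. By Proposition~\ref{prop:low}, some $\mathsf B(z,1)$ is infected by time $tT_L$ with probability at least $1-e^{-(1-\eta)t}-o(1)$. On this event Corollary~\ref{cor:ball} shows that, with high probability, all vertices are infected at time
\begin{equation}\label{eq:time}
tT_L+C(\eps^{-5/2}+L\eps^{-3/2}).
\end{equation}
By \eqref{eq:stable} and Markov's inequality, the fraction of minus sites at that time is then $o(1)$ in probability.

If $L/L_c\to0$, the second term in \eqref{eq:time} is $o(T_L)$. Since $\eta$ is arbitrary, $\limsup\P(\tau_\theta>tT_L)\le e^{-t}$ and $\liminf\varrho_L(tT_L)\ge1-e^{-t}$. Proposition~\ref{prop:up} gives the matching bound for $\tau_\theta$. If $L\to\infty$, it also gives the matching bound for $\varrho_L$, because
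\begin{equation}\label{eq:dens}
\varrho_L(s)\le\theta'+\P(\tau_{\theta'}\le s)\qquad\text{for every }\theta'>0 .
\end{equation}
By monotonicity, $\P(\tau_\theta>nT_L)\le\P(\tau_\theta>T_L)^n$. So $\tau_\theta/T_L$ is uniformly integrable, and its mean tends to $1$. \qed

\subsection{Proof of Theorem~\ref{thm:inf}}
If $L>e^{\beta\Gamma}$, replace it by $\lfloor e^{\beta\Gamma}\rfloor$. By \eqref{eq:cone}, this changes $\varrho_L(t)$ by an SES amount for $t\le CT_c$. It changes $u$ by a bounded factor. So we assume that $L\le e^{\beta\Gamma}$.

\medskip\noindent\textbf{Upper bound.}
Let $T=C_0\Theta_L$ with $C_0$ large, and let $\ell=\lfloor c_1\eps^{3/2}T\rfloor$. Here $c_1$ is so small that, by Corollary~\ref{cor:ball}, a ball grows from radius $1$ to radius $20\ell$ within time $T$. Put $K=\lceil e^{\delta u}\rceil$, where $\delta=\min\{\frac12,\frac{J-h}5\}$. Then $K\ell=o(L)$.

Tile $\mathsf B(0,4K\ell)$ by rhombi of side $\ell$, called \emph{cells}. Each cell contains at least $c\ell^2$ disjoint boxes $E_N$. Call a cell \emph{occupied} if the dynamics in one of its boxes hits $\cA$ by time $T$. By Proposition~\ref{prop:low}, the cells are occupied independently, with probability at least $\alpha=cC_0^3/u$. With high probability, at time $2T$ the ball $\mathsf B(y,10\ell)$ is infected for every vertex $y$ in an occupied cell.

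Let $\mathcal C(z,n)$ be the event that the middle third of each side of $\mathsf B(z,n\ell)$ meets an occupied cell. It has probability at least $(1-e^{-\alpha n/3})^6$. Call $z$ a \emph{germ} if its cell is occupied and $\mathcal C(z,n)$ holds for $10\le n\le\sqrt K$. By Harris' inequality, $z$ is a germ with probability at least
\[
\alpha\prod_{n\ge1}(1-e^{-\alpha n/3})^6\ge e^{-C/\alpha}\ge K^{-1/2},
\]
provided that $C_0$ is large.

Choose at least $cK$ centres in $\mathsf B(0,K\ell)$, at mutual distances at least $10\sqrt K\ell$. They are germs independently, so with high probability one of them, say $z$, is a germ. Moreover, $\mathcal C(z',n)$ holds for all centres $z'$ and all $\sqrt K\le n\le2K$, except with probability $CK^2e^{-\alpha\sqrt K/3}=o(1)$.

At time $2T$ the ball $\mathsf B(z,10\ell)$ is infected. Given $\mathcal C(z,n)$, each of the six trapezoids of height $\ell$ that turn $\mathsf B(z,n\ell)$ into $\mathsf B(z,(n+1)\ell)$ contains an infected segment meeting every layer. By Lemma~\ref{lem:trap}(iii), $\mathsf B(z,2K\ell)$ is infected after a further time
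\[
CK^2\ell/\eps\le CK^2\eps^{1/2}T=o(T).
\]
This ball contains the origin, so $\varrho_L(3T)\to1$ by \eqref{eq:stable}.

\medskip\noindent\textbf{Lower bound.}
Fix an integer $n_1>3\Gamma/h$, and let $T=c_0\Theta_L$ with $c_0$ small. Use the test function $f$ with $\eta=\frac12$, and put
\[
M=\big(2n_1n_0+1\big)(2r+2),\qquad \ell=M\lceil T/\Delta\rceil .
\]
Then $\eps^{3/2}T\le\ell\le C\eps^{3/2}T$ and $\Delta=o(\ell)$.

\smallskip\noindent\emph{Step 1: a stationary process.}
Let $\pi$ be the Gibbs measure conditioned on $\mathcal R=\{f>0\}$. We define a process $\xi$ on $\mathcal R$, with $\xi_0$ of law $\pi$. It obeys the same rings as $X$, with the following changes.
\begin{itemize}
\item A down-flip that would leave $\mathcal R$ is suppressed.
\item An up-flip at $x$ that would leave $\mathcal R$, by creating a cluster $C$, is replaced by the removal of $C\setminus x$. We then say that a \emph{seed} occurs at $x$.
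\item For each such pair $(C,x)$, whenever $C$ and all its neighbours are minus, an independent clock adds $C\setminus x$ at rate $e^{-\beta\max\{H(C),H(C\setminus x)\}}$.
\end{itemize}
The last two moves are in detailed balance, so $\pi$ is reversible for $\xi$. By Lemma~\ref{lem:psi}, any $n$ given clusters are present under $\pi$ with probability at most $e^{-\beta(3J-3h/2)n}$.

Let $\mathsf K_x$ be the kernel of the jump rates of seeds at $x$. By Lemma~\ref{lem:test}, $\pi\mathsf K_x\le Ce^{-\beta\Gamma}\pi$ as measures. The joint intensity of $n$ seeds is obtained by applying to $\pi$, alternately, the semigroup of $\xi$ and such kernels. It is therefore at most $(Ce^{-\beta\Gamma})^n$. We count seeds up to time $T$ only. Then, for any vertex $z$,
\begin{equation}\label{eq:seeds}
\P\big(\text{at least $n$ seeds within distance $11n\ell$ of $z$}\big)\le\frac{(Cn^2\ell^2Te^{-\beta\Gamma})^n}{n!}\le\Big(\frac{C_1c_0^3\,n}{u}\Big)^n,
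\end{equation}
where $C_1$ does not depend on $c_0$.

By monotonicity of the updates, a site can enter $X\setminus\xi$ in only two ways. Either it rings while one of its neighbours is in $X\setminus\xi$, or it belongs to the set $C$ of a seed. In the second case it is within distance $3n_0$ of that seed.

\smallskip\noindent\emph{Step 2: merging the seeds.}
The \emph{$a$-enlargement} of a hexagon is obtained by relaxing each of its six defining inequalities by $a$. Start with a hexagon of radius $3n_0+1$ around each seed. As long as two hexagons have intersecting $2\ell$-enlargements, replace them by their hull. By induction, a hexagon formed from $n$ seeds has widths at most $5n\ell-4\ell$.

We have $\log(L/\ell)\le C_2u$ with $C_2=\max\{2,\Gamma\}$. Put $K=\lceil3C_2u\rceil$, and note that $K\ell=o(L)$. Choose $c_0$ so that $C_1c_0^3K/u\le1/e$.

Suppose that a hexagon with at least $K$ seeds is ever formed. The first such hexagon has fewer than $2K$ seeds. So $K$ seeds lie within distance $11K\ell$ of a point of a fixed net of $C(L/\ell)^2$ vertices. By \eqref{eq:seeds}, this has probability at most $Ce^{2C_2u-K}=o(1)$. Otherwise, the probability that the origin lies in the $\ell$-enlargement of a final hexagon is at most
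\[
\sum_{1\le n<K}(C_1c_0^3n/u)^n=O(1/u)=o(1).
\]

\smallskip\noindent\emph{Step 3: confinement.}
Divide $[0,T]$ into windows of length $\Delta$. With high probability the following hold in every window.
\begin{enumerate}[label=(\roman*)]
\item Every causal path has fewer than $20\Delta$ steps.
\item Take any site $x$ and any $M$ consecutive rows, one of which contains $x$. Their part within distance $60\Delta$ of $x$ meets fewer than $n_1$ clusters of $\xi$ at the start of the window, and has fewer than $n_1$ free rings during the window.
\item For every strip of $2r+1$ rows, the process $\chi$ started at the beginning of the window has no plus in the middle row during the window.
\end{enumerate}
Property (i) follows from \eqref{eq:cone}, and (iii) from Lemma~\ref{lem:wall}. For (ii), the expected numbers of clusters and of free rings are at most
\[
CM\Delta\,e^{-\beta(3J-3h/2)}\le C\beta^4e^{-3\beta J/2}\quad\text{and}\quad CM\Delta^2e^{-\beta(3J-h)}\le C\beta^6e^{-2\beta h}.
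\]
By Step 1 and the Poisson law of the rings, each count reaches $n_1$ with probability at most $e^{-\beta hn_1}$. There are at most $e^{3\beta\Gamma}$ choices of window, site and rows, so (ii) follows from the choice of $n_1$.

For a final hexagon $D$, let $D^{(n)}$ be its $nM$-enlargement. We claim that $X\setminus\xi\subset\bigcup_DD^{(n)}$ throughout the $n$-th window. At time $0$ the set $X\setminus\xi$ is empty. Assume that the inclusion holds at time $n\Delta$, and let $y\in X\setminus\xi$ at some time in the next window. By Step 1 there is a causal path in this window from some $D^{(n)}$ to $y$, each site of which is plus in $X$ at some time in the window.

Suppose that $y\notin D^{(n+1)}$. Then the path crosses the $M$ rows beyond one side of $D^{(n)}$. Let $x$ be a site of the path in these rows. By (i), the part of these rows within distance $60\Delta$ of $x$ lies in the $2\ell$-enlargement of $D$. It thus meets none of the enlarged hexagons, and there $X_{n\Delta}\subset\xi_{n\Delta}$.

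Each cluster of $\xi$ meets at most $n_0$ rows. By (ii) and the choice of $M$, there are $2r+1$ consecutive rows among the $M$ that, within distance $60\Delta$ of $x$, contain no initial plus of $X$ and no free ring. The path has a site $y'$ in the middle row of this strip. By (i), the spin at $y'$ during the window depends only on the initial spins and rings within distance $60\Delta$ of $x$. It is therefore dominated by $\chi$, and by (iii) it stays minus. This contradiction proves the claim.

So, with high probability, $X_T\setminus\xi_T$ lies in the $\ell$-enlargements of the final hexagons. By Step 2 these miss a given site with high probability. By Step 1 the same is true of $\xi_T$. Hence $\varrho_L(T)\to0$. \qed

\subsection{Proof of Corollary~\ref{cor:all}}
It is enough to consider sequences along which $L/L_c$ is bounded or tends to infinity. The second case is Theorem~\ref{thm:inf}. In the first case we must show that $t_L\asymp T_L$, and we take $\eta=\frac12$ throughout. The lower bound follows from Proposition~\ref{prop:up} and \eqref{eq:dens} with $\theta'=\frac14$. The upper bound follows from \eqref{eq:time} with $t=4$, whose second term is now $O(T_L)$. \qed

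\end{document}
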